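\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Finite factorization]{Finite factorization for Hardy-Orlicz spaces\\ on the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a concave growth function and $\Psi(t)=\Phi(t/\log(e+t))$. Bonami and Grellier wrote each $f\in\cH^\Psi(\bB^n)$ as an infinite series of products of functions of $\cH^\Phi$ and $\BMOA$. We prove that $f=f_1+f_2g$, with $f_1,f_2\in\cH^\Phi$ and $g$ in the exponential class. With factors in $\BMOA$, finite factorization holds when the logarithm is replaced by its square root, and fails for every larger power if $n\ge2$.

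For arbitrary growth functions with $\Psi^{-1}=\Phi_1^{-1}\Phi_2^{-1}$, we show that each function of $\cH^\Psi$ is a sum of $6n+6$ products of functions of $\cH^{\Phi_1}$ and $\cH^{\Phi_2}$. The linear growth in $n$ is optimal, already for the factorization of $\cH^1$ through $\cH^2$.
\end{abstract}

\maketitle

\section*{Introduction}

In the unit disc, products of Hardy functions are described by exact factorization theorems. Besides the Riesz identity $\cH^1=\cH^2\cdot\cH^2$, there is the theorem of Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ}, which identifies $\cH^1\cdot\BMOA$ with the Hardy-Orlicz space of the function $t/\log(e+t)$. Tanoh Dje and Feuto \cite{TF} have recently treated products of two general Hardy-Orlicz spaces. In the ball $\bB^n$, $n\geq 2$, Gowda \cite{Go} proved that $\cH^2\cdot\cH^2$ is of first category in $\cH^1$. The usual substitute, which goes back to Coifman, Rochberg and Weiss \cite{CRW}, is a weak factorization $f=\sum_{j=0}^\infty f_jg_j$.

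The main theorem of Bonami and Grellier \cite{BG} is of this kind. It gives such a series, with $f_j\in\cH^\Phi$ and $g_j\in\BMOA$, when $\Phi$ is concave, $\Psi(t)=\Phi(t/\log(e+t))$ and $f\in\cH^\Psi$. Bonami and Sehba \cite{BS}, then Sehba and Tchoundja \cite{ST}, allowed other Hardy-Orlicz factors, with $\Psi$ still concave. For exponents larger than $1$, weak factorization is due to Pau and Zhao \cite{PZ} in Bergman spaces and to Chen and Liu \cite{CL} in Hardy type tent spaces. All these series are infinite. We know of no earlier bound on the number of terms for Hardy spaces in dimension $n\ge2$, even in the theorem of \cite{CRW}.

Our purpose is to show that finitely many terms suffice. In the situation of \cite{BG} we obtain
$$f=f_1+f_2\,g,\qquad f_1,f_2\in\cH^\Phi,\quad g\in\exp\cH .$$
Here $\exp\cH$ is the exponential class. It contains $\BMOA$ and, as observed in \cite{BG}, still multiplies $\cH^\Phi$ into $\cH^\Psi$. The change of class is forced: we prove that some functions of $\cH^\Psi$ are not finite sums of products with factors in $\BMOA$. We also find the exact power of the logarithm, namely $1/2$, for which $\BMOA$ can be kept.

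We then remove the concavity assumption. Whenever $\Psi^{-1}=\Phi_1^{-1}\Phi_2^{-1}$, every function of $\cH^\Psi$ is a sum of $6n+6$ products of functions of $\cH^{\Phi_1}$ and $\cH^{\Phi_2}$. For the classical spaces the bound is $3n+3$, and the least number $N(n)$ such that every function of $\cH^1(\bB^n)$ is a sum of $N(n)$ products of two $\cH^2$ functions satisfies
$$\frac{n-2}4\le N(n)\le 3n+3 .$$
A description of bounded Hankel forms follows. We work only in the ball, and do not treat the other domains considered in \cite{BG}.

Let us say where the methods come from. As in \cite{BG}, we start from a molecular decomposition. Instead of factorizing the molecules separately, we divide all of them by the same few functions. For this we need pointwise bounds, which come from a covering lemma with bounded Marcinkiewicz function and from a weighted $\bar\partial$ formula of the type of Charpentier \cite{Ch}. They are a localized form of the bounded truncations known in interpolation theory, see Jones \cite{Jo} and Bourgain \cite{Bo}. The divisors are random sums of peak functions. Random signs already appear in \cite{PZ,CL}, but here a single realization has to work. In the general case we bound the divisors from below in the spirit of Donaldson's quantitative transversality \cite{Do}, using the Lov\'asz local lemma. Different scales are added in almost orthogonal directions, as in the constructions of proper maps by L\o w \cite{Lo} and Forstneri\v c \cite{Fo}.

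We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on the dimension, the growth functions and parameters already fixed, and $X\approx Y$ when also $Y\lesssim X$.

\section{Statements of results}

\subsection{Growth functions and Hardy-Orlicz spaces}
A \emph{growth function} is a homeomorphism $\Phi$ of $[0,\infty)$ which is of some lower type $p\in(0,1]$:
$$\Phi(st)\lesssim t^p\Phi(s),\qquad s>0,\ 0<t\le1.$$
The existence of such a $p$ is equivalent to $\Phi^{-1}(2t)\lesssim\Phi^{-1}(t)$. The growth functions of \cite{BG} are, up to equivalence, the concave ones. Let $\sigma$ be the normalized measure on the unit sphere $\bS^n$ of $\bC^n$ and $f_r(z)=f(rz)$. The space $\cH^\Phi$ consists of the holomorphic functions on $\bB^n$ for which
$$\|f\|_\Phi=\inf\Big\{t>0:\ \sup_{r<1}\int_{\bS^n}\Phi(|f_r|/t)\,d\sigma\le1\Big\}<\infty .$$
The choice $\Phi(t)=e^t-1$ gives $\exp\cH$.

The function $\tilde\Phi(t)=\int_0^t\Phi(s)\,ds/s$ satisfies $\Phi(t/e)\le\tilde\Phi(t)\lesssim\Phi(t)$, and $\tilde\Phi(e^x)$ is convex. So $\tilde\Phi(|f|)$ is plurisubharmonic and has increasing spherical means. Together with the lower type, this gives
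\begin{equation}\label{modular}
\liminf_{r\to1}\int\Phi(|f_r|/C)\,d\sigma\le C\quad\Longrightarrow\quad\|f\|_\Phi\le C',
\end{equation}
where $C'$ depends only on $C$ and $\Phi$.

The closed balls of $\cH^\Phi$ and of $\BMOA$ are compact for locally uniform convergence. Hence a factorization with a fixed number of terms and uniform bounds passes from the dilates $f_r$ to $f$. \emph{In the existence proofs we may therefore assume that $f$ is holomorphic near $\overline{\bB^n}$ and has norm $1$.}

\subsection{Boxes and bounded molecules}
On $\overline{\bB^n}$ put $d(z,w)=|1-\langle z,w\rangle|$ and $\delta(z)=1-|z|^2$. Then $\sqrt d$ satisfies the triangle inequality, $\delta(z)\le 2d(z,w)$ and $|z-w|^2\le2d(z,w)$. The balls $B(\zeta,r)=\{w\in\bS^n:d(\zeta,w)<r\}$ have measure $\approx r^n$ for $r\le1$, see \cite[\S5.1]{Ru}.

A \emph{box} $Q$ has a center $\zeta_Q\in\bS^n$ and a radius $r_Q\le1$. We set
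$$tQ=\{z\in\overline{\bB^n}:d(z,\zeta_Q)<tr_Q\},\qquad Q=1Q,\qquad \omega_Q(z)=\frac{r_Q}{r_Q+d(z,\zeta_Q)}.$$
One has $\omega_Q(z)\approx\omega_Q(w)$ when $d(z,w)\lesssim r_Q$, and $\int\omega_Q^{n+1}d\sigma\lesssim r_Q^n$. Consider boxes of one radius $r$ whose centers are at mutual distance at least $r$. At most $C(1+t)^n$ of these centers lie within distance $tr$ of a given point, and so
\begin{equation}\label{packing}
\sum_{d(z,\zeta_Q)\ge tr}\omega_Q(z)^m\lesssim(1+t)^{n-m},\qquad m>n,\ t\ge0 .
\end{equation}

\begin{thm}\label{mol}
Let $\Psi$ be a growth function and $M$ a sufficiently large integer. There is $\lambda>1$ with the following property. If $f$ is holomorphic near $\overline{\bB^n}$ and $\|f\|_\Psi\le1$, then $f$ is a finite sum of holomorphic functions
$$f=A_0+\sum_{k\ge1}\sum_{Q\in\F_k}A_Q,\qquad |A_0|\lesssim1,\quad|A_Q|\lesssim\lambda^k\omega_Q^M,$$
where the families of boxes $\F_k$ satisfy
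$$\sum_k\Psi(\lambda^k)\sum_{Q\in\F_k}r_Q^n\lesssim1,\qquad\sup_k\,\sup_{\overline{\bB^n}}\,\sum_{Q\in\F_k}\omega_Q^{n+1}\lesssim1.$$
\end{thm}

\subsection{Products of functions and Hankel forms}
For a concave growth function $\Phi$ and $0<\gamma\le1$, consider the growth function
$$\Psi_\gamma(t)=\Phi\Big(\frac t{\log^\gamma(e+t)}\Big).$$

\begin{thm}\label{two}
Let $\Phi$ be a concave growth function.
\begin{enumerate}
\item[(a)] Every $f\in\cH^{\Psi_1}$ can be written $f=f_1+f_2g$ with
$$\|f_1\|_\Phi+\|f_2\|_\Phi\lesssim\|f\|_{\Psi_1},\qquad\|g\|_{\exp\cH}\lesssim1.$$
\item[(b)] Every $f\in\cH^{\Psi_{1/2}}$ can be written $f=f_1+f_2g$ with
$$\|f_1\|_\Phi+\|f_2\|_\Phi\lesssim\|f\|_{\Psi_{1/2}},\qquad\|g\|_{\BMOA}\lesssim1.$$
\end{enumerate}
\end{thm}

With the product estimate of \cite{BG}, part (a) gives the equality of sets $\cH^{\Psi_1}=\cH^\Phi+\cH^\Phi\cdot\exp\cH$. The next theorem assumes neither concavity nor any doubling condition.

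\begin{thm}\label{general}
Let $\Phi_1,\Phi_2$ be growth functions, $\Psi^{-1}=\Phi_1^{-1}\Phi_2^{-1}$ and $N=6n+6$. Every $f\in\cH^\Psi$ can be written
$$f=\sum_{j=1}^Nf_jg_j,\qquad\sum_{j=1}^N\|f_j\|_{\Phi_1}\|g_j\|_{\Phi_2}\lesssim\|f\|_\Psi .$$
One may take $N=3n+3$ when $\Phi_1^{-1}/\Phi_2^{-1}$ is monotone, in particular for all the spaces $\cH^{p_1}$, $\cH^{p_2}$ with $0<p_1,p_2<\infty$.
\end{thm}

Conversely $\|fg\|_\Psi\lesssim\|f\|_{\Phi_1}\|g\|_{\Phi_2}$, because $\Psi(xy)\le\Phi_1(x)+\Phi_2(y)$. The two theorems are sharp in the following sense.

\begin{thm}\label{sharp}
Let $n\ge2$ and let $\Phi$ be a concave growth function.
\begin{enumerate}
\item[(a)] If $1/2<\gamma\le1$, some $f\in\cH^{\Psi_\gamma}$ is not a finite sum of products of a function of $\cH^\Phi$ and a function of $\BMOA$.
\item[(b)] Theorem \ref{two}(a), with its norm estimates, is false if one requires $f_1=0$.
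\item[(c)] If every function of $\cH^1$ is a sum of $N$ products of two functions of $\cH^2$, then $N\ge(n-2)/4$.
\end{enumerate}
\end{thm}

For $b\in\cH^2$, write $\langle u,b\rangle=\int u\bar b\,d\sigma$. The Hankel form $(f,g)\mapsto\langle fg,b\rangle$ is the form of the small Hankel operator $h_b$.

\begin{cor}
With $\Phi_1,\Phi_2,\Psi$ as in Theorem \ref{general}, and suprema taken over functions holomorphic near $\overline{\bB^n}$,
$$\sup_{\|f\|_{\Phi_1},\|g\|_{\Phi_2}\le1}|\langle fg,b\rangle|\approx\sup_{\|u\|_\Psi\le1}|\langle u,b\rangle| .$$
\end{cor}

\begin{proof}
The product estimate gives one inequality. For the other, factorize $u$, apply the form to each term of $u_r=\sum_j(f_j)_r(g_j)_r$, and let $r\to1$.
\end{proof}

This includes the case of convex $\Psi$, that is, Hankel operators with loss, which is treated in \cite{TF} for the disc.

\section{A covering lemma and sums of peak functions}

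Let $K\ge4$ and $r_j=K^{-j}$. \emph{No constant in this section depends on $K$.} For a Whitney covering, the Marcinkiewicz function $\sum\omega_Q^{n+1}$ is in general unbounded. We make it bounded by also stopping where it becomes large.

\begin{lem}\label{cover}
Let $\Omega\subset\bS^n$ be open and $J\ge0$. There is a finite family $\F$ of boxes, with radii among $r_0,\dots,r_J$, such that:
\begin{enumerate}
\item[(i)] $d(\zeta_Q,\zeta_{Q'})\ge\max(r_Q,r_{Q'})$ for $Q\ne Q'$;
\item[(ii)] if $B(\zeta,r_j)\subset\Omega$ and $0\le j\le J$, then $\zeta$ lies in a box of $\F$ of radius at least $r_j$;
\item[(iii)] $\sum_Q r_Q^n\lesssim\sigma(\Omega)$;
\item[(iv)] $\sum_Q\omega_Q^{n+1}\lesssim1$ on $\overline{\bB^n}$.
\end{enumerate}
The constants depend only on $n$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a large constant. We select the boxes of radius $r_j$ at stage $j=0,\dots,J$. Let $V_j$ be the sum of $\omega_Q^{n+1}$ over the boxes selected before stage $j$, and $S_j$ the part of the sphere which they do not cover. Call $\zeta\in S_j$ a candidate if
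$$B(\zeta,r_j)\subset\Omega\qquad\text{or}\qquad V_j(\zeta)>\Gamma .$$
The new centers form a maximal set of candidates at mutual distance at least $r_j$. The new boxes cover all the candidates, so (i) and (ii) hold.

Put $V=V_{J+1}$. The balls $B(\zeta_Q,r_Q/4)$ are disjoint by (i). Since $V_j$ involves only radii larger than $r_j$, each of these balls is contained in $\Omega$ or in $\{V>c\Gamma\}$. Hence
$$\sum r_Q^n\lesssim\sigma(\Omega)+\Gamma^{-1}\int V\,d\sigma\lesssim\sigma(\Omega)+\Gamma^{-1}\sum r_Q^n .$$
Fixing $\Gamma=\Gamma(n)$ large gives (iii).

A point of $S_{j+1}$ was not a candidate at stage $j$, and by \eqref{packing} one stage adds at most a constant $C$ to the sum. Thus $V_j\le\Gamma+C$ on $S_j$ for all $j\le J+1$. Given $z\in\overline{\bB^n}$, let $j\le J+1$ be the largest index such that $d(z,\zeta)\le r_{j-1}$ for some $\zeta\in S_j$. The index $0$ qualifies, as $r_{-1}=K$. Then $V_j(z)\lesssim V_j(\zeta)\lesssim1$, and stage $j$ adds at most $C$. The centers of a stage $i>j$ lie in $S_{j+1}$, hence at distance more than $r_j$ from $z$. By \eqref{packing} they add at most $Cr_i/r_j$. Summing over $i$ proves (iv).
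\end{proof}

A finite family with radii in $\{r_j\}_{j\geq0}$ that satisfies (i) and (iv) will be called \emph{admissible}. Fix an integer $M\ge2n+2$ and put
$$\kappa_Q(z)=\Big(\frac{r_Q}{r_Q+1-\langle z,\zeta_Q\rangle}\Big)^M,\qquad\text{so that}\quad\omega_Q^M\le|\kappa_Q|\lesssim\omega_Q^M .$$
A \emph{peak sum} over $\F$ is a function $\sum_{Q\in\F}\xi_Q\kappa_Q$ with scalar or vector coefficients $|\xi_Q|\le1$.

For $w,\zeta\in\bS^n$, writing $\zeta=w+(\zeta-w)$ gives $|\langle z-w,\zeta\rangle|\le d(z,w)+2\sqrt{d(z,w)d(w,\zeta)}$. So, with $D=r_Q+d(w,\zeta_Q)$ and $c$ small,
\begin{equation}\label{onepeak}
|\kappa_Q(z)-\kappa_Q(w)|\lesssim\omega_Q(w)^M\big(d(z,w)/D\big)^{1/2}\qquad\text{if }d(z,w)\le cD .
\end{equation}
Let $h$ be a peak sum over an admissible family, and suppose that $r_Q+d(w,\zeta_Q)\ge t$ for all its boxes. Then
\begin{equation}\label{osc}
|h(z)-h(w)|\lesssim\big(d(z,w)/t\big)^{1/2},\qquad z\in\overline{\bB^n}.
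\end{equation}
This follows from \eqref{onepeak} and (iv) when $d(z,w)\le ct$, and from $|h|\lesssim1$ otherwise.

The next lemma is needed only for Theorems \ref{general} and \ref{sharp}(c).

\begin{lem}\label{lower}
There are $\eps>0$ and $K\ge4$, depending only on $n$ and $M$, such that every admissible family $\F$ carries a $\bC^{n+1}$-valued peak sum $H$ with $|H|\ge\eps$ on $Q\cap\bS^n$ for all $Q\in\F$.
\end{lem}

\begin{proof}
We choose the coefficients one radius at a time, starting with the largest. Let $r=r_j$, and let $H'$ be the sum already constructed over the larger boxes. For each $Q$ of radius $r$, fix an $n$-dimensional complex subspace of $\bC^{n+1}$ orthogonal to $H'(\zeta_Q)$. Take the $\xi_Q$ independent and uniformly distributed in the unit balls of these subspaces, and put $h_j=\sum_{r_Q=r}\xi_Q\kappa_Q$. We claim that, for some choice,
\begin{equation}\label{onescale}
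|h_j|\ge2\eps\quad\text{on }Q\cap\bS^n\text{ whenever }r_Q=r .
\end{equation}

Let $t$ be large and $\eps=t^{-n-1}$. Let $h^Q$ be the part of $h_j$ coming from the centers within distance $tr$ of $\zeta_Q$. By \eqref{packing}, $|h_j-h^Q|\le Ct^{n-M}\le\eps$ on $Q$. So it suffices to avoid all the events
$$\mathcal E_Q=\Big\{\inf_{Q\cap\bS^n}|h^Q|<3\eps\Big\}.$$
To estimate the probability of $\mathcal E_Q$, assume $\zeta_Q=(1,0,\dots,0)$, write $z=(z_1,z')$ and use the coordinates $x=((1-z_1)/r,\,z'/\sqrt r)$. Then $Q$ becomes a convex set of bounded diameter, whose boundary contains $Q\cap\bS^n$. For $z\in Q$ we have $|\zeta_{Q'}'|^2\lesssim r+d(z,\zeta_{Q'})$, whence $|\nabla_x\kappa_{Q'}|\lesssim\omega_{Q'}^M$. So $h^Q$ is uniformly Lipschitz in $x$ on $Q$. We can therefore fix $C\eps^{1-2n}$ points of $Q\cap\bS^n$ such that $\mathcal E_Q$ forces $|h^Q|<4\eps$ at one of them. At each point this has probability at most $C\eps^{2n}$: condition on all the coefficients except $\xi_Q$ and use $|\kappa_Q|\ge2^{-M}$. Thus $\mathcal E_Q$ has probability at most $\pi_0=C\eps$.

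Each event shares variables with at most $D_0=Ct^n$ others. The Lov\'asz local lemma \cite[Ch.~5]{AS} says that all the events can be avoided when $e\pi_0(D_0+1)\le1$. This holds for $t=t(n,M)$ large, and \eqref{onescale} follows.

By orthogonality, and by \eqref{osc} applied to $H'$, whose radii are at least $Kr$,
$$|\langle h_j(z),H'(z)\rangle|\le\sum_{r_Q=r}|\kappa_Q(z)|\,|H'(z)-H'(\zeta_Q)|\lesssim K^{-1/2}\sum_{r_Q=r}\omega_Q(z)^{M-1/2}.$$
By (iv), $H=\sum_jh_j$ then satisfies $|H|^2\ge\sum_j|h_j|^2-CK^{-1/2}$. It remains to choose $K$ with $CK^{-1/2}\le3\eps^2$.
\end{proof}

\section{Proof of the molecular decomposition}\label{secmol}

Let $\Psi$ be of lower type $p\le1$ and let $f$ be as in Theorem \ref{mol}. We fix, in this order, $\beta=(n+1)/p$, an integer $M\ge\beta+2n+2$, the constants $\eps,K$ of Lemma \ref{lower}, and a large power $R\ge100$ of $K$, independent of $f$. We put $\lambda=R^\beta$.

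\subsection{The families of boxes}

\begin{lem}\label{levels}
There are admissible families $\F_k$, $k\ge1$, empty for large $k$, with the following properties, where $m_k=\sum_{Q\in\F_k}r_Q^n$ and $T_k=\bigcup_{Q\in\F_k}4Q$.
\begin{enumerate}
\item[(a)] $\sum_k\Psi(\lambda^k)m_k\lesssim1$, and $|f|\lesssim\lambda^k$ outside $T_k$.
\item[(b)] Each $Q'\in\F_{k+1}$ can be assigned a parent $Q\in\F_k$ with $\zeta_{Q'}\in Q$ and $r_Q\ge Rr_{Q'}$.
\item[(c)] $\max(r_Q,d(\zeta_Q,\zeta_{Q'}))\ge Rr_{Q'}$ for all $Q\in\F_k$ and $Q'\in\F_{k+1}$.
\item[(d)] The children $Q'$ of any box $Q$ satisfy $\sum r_{Q'}^n\le r_Q^n/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\M f(\zeta)$ be the supremum of $|f(rw)|$ over $w\in\bS^n$, $0\le r<1$ with $d(\zeta,w)<K(1-r)$. Let $\M^{HL}$ be the uncentered Hardy-Littlewood operator. We have $(\M f)^{p/2}\lesssim\M^{HL}(|f|^{p/2})$, see \cite[Ch.~5]{Ru}. For a large constant $C_1$, the weak type inequality and the lower type of $\Psi$ give, as in \cite{BG},
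\begin{equation}\label{max}
\sum_k\Psi(\lambda^k)\,\sigma(\M f>C_1\lambda^k)\lesssim\sum_k\frac{\Psi(\lambda^k)}{(C_1\lambda^k)^{p/2}}\int_{|f|>\lambda^k}|f|^{p/2}d\sigma\lesssim C_1^{-p/2}.
\end{equation}
Choose $J$ such that $|f(z)-f(z')|<1$ when $|z-z'|\le r_J$. Put $\F_k=\emptyset$ when $C_1\lambda^k>\sup|f|$. By downward induction on $k$, let $\F_k$ be given by Lemma \ref{cover} for
$$\Omega_k=\{\M f>C_1\lambda^k\}\cup\{\M^{HL}1_{T_{k+1}\cap\bS^n}>c_0R^{-n}\}.$$
Here $c_0=c_0(n)$ is so small that $B(\zeta_{Q'},4Rr_{Q'})\subset\Omega_k$ for all $Q'\in\F_{k+1}$.

By (iii), $m_k\le C\sigma(\M f>C_1\lambda^k)+CR^nm_{k+1}$. Also $\Psi(\lambda^k)\le CR^{-n-1}\Psi(\lambda^{k+1})$, and both constants are independent of $R$. For $R$ large, summation and \eqref{max} give $\sum\Psi(\lambda^k)m_k\lesssim C_1^{-p/2}$. We now fix $C_1$ so large that this forces all radii to be at most $1/R$.

Suppose that $|f(rw)|\ge2C_1\lambda^k$, with $w\in\bS^n$. Put $t=\max(1-r,r_J)$ and take $0\le j\le J$ with $t\le r_j<Kt$. Then $|f((1-t)w)|>C_1\lambda^k$, so $B(w,r_j)\subset\Omega_k$. By (ii), $w$ lies in some $Q\in\F_k$ with $r_Q\ge1-r$, and so $rw\in4Q$. This proves (a).

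Let $Q'\in\F_{k+1}$ and $\zeta\in B(\zeta_{Q'},Rr_{Q'})$. Then $B(\zeta,Rr_{Q'})\subset\Omega_k$. By (ii), $\zeta$ lies in a box of $\F_k$ of radius at least $Rr_{Q'}$. By (i), it is not the center of a smaller box of $\F_k$. This gives (b) and (c).

In the same way, (i) and (ii) show that $B(\zeta_Q,Kr_Q)\not\subset\Omega_k$ for $Q\in\F_k$. So $T_{k+1}$ has density at most $c_0R^{-n}$ in this ball. The ball contains the disjoint balls $B(\zeta_{Q'},r_{Q'}/4)$ of the children of $Q$. Hence $\sum r_{Q'}^n\le C(K/R)^nr_Q^n$, which gives (d) for $R$ large.
\end{proof}

By (b), $8Q'\subset T_k$ for $Q'\in\F_{k+1}$. In particular the sets $T_k$ decrease. We put $T_0=\overline{\bB^n}$ and
$$\nu(z)=\max\{k:z\in T_k\},\qquad u_k=(R\lambda)^{-(k-\nu)_+}.$$
Since $d(\zeta,\zeta_Q)\le2d(r\zeta,\zeta_Q)$ and $\lambda\ge R$, we have
\begin{equation}\label{nu}
|f|\lesssim\lambda^\nu,\qquad\lambda^ku_k\le\lambda^\nu R^{-|k-\nu|},\qquad\sigma\{\zeta:\nu(r\zeta)=k\}\lesssim m_k ,
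\end{equation}
where $m_0=1$.

If $Q'\in\F_k$ has the ancestor $Q\in\F_a$, $a\le k$, then iterating (b) gives
\begin{equation}\label{anc}
r_Q\ge R^{k-a}r_{Q'},\qquad d(\zeta_Q,\zeta_{Q'})^{1/2}\le\tfrac32r_Q^{1/2}.
\end{equation}
Here a box counts as its own ancestor. If $a<k$ and $Q_1\in\F_{a+1}$ is the ancestor of $Q'\in\F_k$, then (c) and \eqref{anc} give
\begin{equation}\label{deep}
\max(r_Q,d(\zeta_Q,\zeta_{Q'}))\ge Rr_{Q_1}/4\qquad\text{for all }Q\in\F_a .
\end{equation}

\begin{lem}\label{est}
We have $\sum_{Q\in\F_k}\omega_Q^{M-1/2}\lesssim u_k$. Every peak sum $h$ over $\F_a$ satisfies $|h|\lesssim u_a$ and
$$|h-h(\zeta_{Q'})|\lesssim R^{-(k-a)/2}\,\omega_{Q'}^{-1/2},\qquad Q'\in\F_k,\ k\ge a .$$
The peak sum $H_a$ given by Lemma \ref{lower} for $\F_a$ satisfies $|H_a(\zeta_{Q'})|\ge\eps/2$ for $Q'\in\F_k$, $k>a$.
\end{lem}

\begin{proof}
For $k\le\nu(z)$ the first bound is (iv). If $k>\nu=\nu(z)$, the ancestor $Q\in\F_{\nu+1}$ of $Q'\in\F_k$ satisfies $z\notin4Q$. By \eqref{anc}, $\omega_{Q'}(z)\le4R^{-(k-\nu-1)}$. We conclude with (iv), since $M-\frac12-(n+1)\ge\beta+1$. The bound on $|h|$ follows.

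The oscillation estimate is trivial for $k=a$. For $k>a$ it is \eqref{osc} with $w=\zeta_{Q'}$ and $t=Rr_{Q_1}/4\ge R^{k-a}r_{Q'}/4$, which \eqref{deep} allows. The same application of \eqref{osc} gives $|H_a(\zeta_{Q_1})-H_a(\zeta_{Q'})|\le CR^{-1/2}$, with $C$ independent of $R$. As $\zeta_{Q_1}$ lies in a box of $\F_a$, the last claim holds for $R$ large.
\end{proof}

\subsection{The molecules}
Let $s=M+n+1$, let $d\tau=\delta^{-n-1}dV$ be the invariant measure, and let $\varphi_z$ be the involution of $\bB^n$ exchanging $0$ and $z$. The weighted Bergman projection
$$Ph(z)=c_s\int_{\bB^n}h(y)\Big(\frac{\delta(y)}{1-\langle z,y\rangle}\Big)^sd\tau(y)$$
reproduces bounded holomorphic functions. We use the M\"obius invariant quantity
$$|\bar Dh|(y)=|\bar\partial(h\circ\varphi_y)(0)|=\delta(y)^{1/2}\Big(|\bar\partial h(y)|^2-\Big|\sum_j\bar y_j\bar\partial_jh(y)\Big|^2\Big)^{1/2}\ge\delta(y)|\bar\partial h(y)|,$$
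see \cite[Ch.~2]{Zh}. Put $\Delta_Q=(\delta/r_Q)^{1/2}1_{8Q}$.

\begin{lem}\label{dbar}
If $h\in C^1(\bB^n)$ is bounded and $|\bar Dh|\le\sum_Q\Delta_Q$, then $|Ph-h|\lesssim\sum_Q\omega_Q^s$.
\end{lem}

\begin{proof}
Fix $z$ and put $U(w)=h(\varphi_z(w))(1-\langle w,z\rangle)^{-s}$. The substitution $y=\varphi_z(w)$ turns $\delta(y)/(1-\langle z,y\rangle)$ into $\delta(w)/(1-\langle w,z\rangle)$. So $Ph(z)$ is the mean of $U$ for the radial probability measure $c_s\delta^sd\tau$, while $h(z)=U(0)$. By rotation invariance,
$$\frac d{dt}\int U(t\zeta)\,d\sigma(\zeta)=2\int\sum_j\bar\zeta_j\bar\partial_jU(t\zeta)\,d\sigma(\zeta).$$
The set $\{|w|>t\}$ has probability at most $C(1-t^2)^{s-n}$. Integrating in $t$ and returning to the variable $y$, we get
\begin{align*}
|Ph(z)-h(z)|&\lesssim\int|\bar\partial U(w)|\,|w|^{1-2n}\delta(w)^{s+1}d\tau(w)\\
&\le\int|\bar Dh|(y)\,|\varphi_z(y)|^{1-2n}\Big(\frac{\delta(y)}{d(z,y)}\Big)^sd\tau(y).
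\end{align*}
It remains to bound the last integral by $C\omega_Q(z)^s$ when $|\bar Dh|$ is replaced by $\Delta_Q$.

On the set $|\varphi_z(y)|<1/2$ we have $d(z,y)\approx\delta(y)$. This set contributes at most a constant, and it meets $8Q$ only if $\omega_Q(z)\gtrsim1$. The rest contributes at most
$$Cr_Q^{-1/2}\int_{8Q}\delta(y)^{s-n-1/2}\,d(z,y)^{-s}\,dV(y).$$
Recall that $V\{y:d(x,y)<t\}\lesssim t^{n+1}$ for all $x\in\overline{\bB^n}$. If $d(z,\zeta_Q)\ge32r_Q$, then $d(z,y)\approx d(z,\zeta_Q)$ on $8Q$, and we obtain $C(r_Q/d(z,\zeta_Q))^s$. Otherwise we obtain at most $Cr_Q^{-1/2}\int_{d(z,y)<Cr_Q}d(z,y)^{-n-1/2}dV(y)\lesssim1$.
\end{proof}

Theorem \ref{mol} follows from Lemma \ref{levels}, \eqref{nu} and the next proposition. The proposition applies to other functions than $f$, with the same boxes. This will allow us to iterate in Section \ref{secgen}.

\begin{prop}\label{decomp}
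Every holomorphic function $v$ on $\bB^n$ with $|v|\le\lambda^\nu$ can be written $v=A_0+\sum_{k\ge1}\sum_{Q\in\F_k}A_Q$, with holomorphic terms such that $|A_0|\lesssim1$ and $|A_Q|\lesssim\lambda^k\omega_Q^M$.
\end{prop}

\begin{proof}
Let $\phi_Q=\eta(d(\cdot,\zeta_Q)/r_Q)$, where $0\le\eta\le1$ is smooth, equal to $1$ on $[0,4]$ and to $0$ on $[7,\infty)$. Since $|\bar Dd(\cdot,\zeta)|\le(\delta\,d(\cdot,\zeta))^{1/2}$, we have $|\bar D\phi_Q|\lesssim\Delta_Q$. Order each $\F_k$ by non-increasing radius and put
$$\chi_k=1-\prod_{Q\in\F_k}(1-\phi_Q),\qquad\theta_Q=(1-\chi_{k+1})\,\phi_Q\prod_{Q'\in\F_k,\ Q'\prec Q}(1-\phi_{Q'})\quad(Q\in\F_k).$$
Then $\sum_{Q\in\F_k}\theta_Q=\chi_k-\chi_{k+1}$. Together with $\theta_0=1-\chi_1$, these functions form a partition of unity. Set $A_Q=P(v\theta_Q)$ and $A_0=P(v\theta_0)$. Their sum is $Pv=v$.

The function $\theta_Q$ vanishes on the relatively open set $T_{k+1}$, outside which $|v|\le\lambda^k$. The boxes $8Q'$, $Q'\in\F_k$, have bounded overlap by (iv), and those which precede $Q$ have radius at least $r_Q$. Therefore
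$$|v\theta_Q|\le\lambda^k1_{8Q},\qquad|\bar D(v\theta_Q)|\lesssim\lambda^k\Big(\Delta_Q+\sum_{Q'\in\F_{k+1},\ 8Q'\cap8Q\ne\emptyset}\Delta_{Q'}\Big).$$
In the last sum $d(\zeta_Q,\zeta_{Q'})\le32\max(r_Q,r_{Q'})$. So (c) forces $r_{Q'}\le r_Q$, and then $\omega_{Q'}\lesssim\omega_Q$. Lemma \ref{dbar} and (iv) give
$$|A_Q|\lesssim\lambda^k\omega_Q^M\Big(1+\sum_{Q'\in\F_{k+1}}\omega_{Q'}^{n+1}\Big)\lesssim\lambda^k\omega_Q^M .$$
Likewise $|A_0|\lesssim1+\sum_{Q\in\F_1}\omega_Q^s\lesssim1$.
\end{proof}

\section{Factorization with two terms}

We prove the two parts of Theorem \ref{two} together. Let $\gamma=1$ or $\gamma=1/2$. Apply Section \ref{secmol} with $\Psi=\Psi_\gamma$, and write $f=A_0+\sum A_Q$.

Let the $\xi_Q$ be independent and uniformly distributed in the unit disc, and put
$$h_a=\sum_{Q\in\F_a}\xi_Q\kappa_Q,\qquad g=\sum_{a\ge1}c_ah_a .$$
If $\gamma=1/2$, we take $c_a=1$. If $\gamma=1$, we pick for each $i\ge0$ an integer $a_i$ uniformly in $[2^i,2^{i+1})$, independently of the $\xi_Q$. We then set $c_{a_i}=2^i$, and $c_a=0$ for all other $a$. In both cases $\bE c_a=1$. For $Q\in\F_k$ let $g_Q=\sum_{a\le k}c_ah_a(\zeta_Q)$, and define
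$$f_2=\sum_Q\frac{A_Q}{g_Q},\qquad f_1=A_0+\sum_QA_Q\,\frac{g_Q-g}{g_Q}.$$
We shall see that $g_Q\ne0$ almost surely. Clearly $f=f_1+f_2g$.

\subsection{The norms of $f_1$ and $f_2$}
Fix the $c_a$ and $Q\in\F_k$. We claim that $g_Q$ has a density bounded by $Ck^{-2\gamma}$. For each $a\le k$ we have $\zeta_Q\in T_a$, so some $Q_a\in\F_a$ satisfies $|\kappa_{Q_a}(\zeta_Q)|\ge5^{-M}$. Adding independent summands does not increase the supremum of a density.

If $\gamma=1$, some $a\le k$ has $c_a\ge k/4$, and the summand corresponding to $Q_a$ gives the claim. If $\gamma=1/2$ and $k\le2$, one summand is again enough. For $k\ge3$, note that the characteristic function of the uniform law on the disc is at most $(1+c|t|^2)^{-1/2}$ in modulus. Fourier inversion then bounds the density by $C\int_{\mathbb R^2}(1+c'|t|^2)^{-k/2}dt\lesssim1/k$.

The claim implies $\bE_\xi|g_Q|^{-1}\lesssim k^{-\gamma}$. On the other hand, Lemma \ref{est} gives
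$$|g-g_Q|\lesssim\omega_Q^{-1/2}\sum_{a\le k}c_aR^{-(k-a)/2}+\sum_{a>k}c_au_a .$$
The right-hand side does not depend on the $\xi$'s, and its expectation is at most $C\omega_Q^{-1/2}(1+|k-\nu|)$. By Lemma \ref{est} and \eqref{nu}, at every point of the ball,
$$\bE(|f_1|+|f_2|)\lesssim1+\sum_{k\ge1}\frac{\lambda^ku_k}{k^\gamma}\,(1+|k-\nu|)\lesssim\frac{\lambda^\nu}{(1+\nu)^\gamma}.$$
Since $\Phi$ is concave, Jensen's inequality gives, uniformly in $r<1$,
$$\bE\int\Phi\big(|f_1(r\zeta)|+|f_2(r\zeta)|\big)\,d\sigma(\zeta)\lesssim1+\sum_{k\ge1}\Psi_\gamma(\lambda^k)m_k\lesssim1 .$$
By Fatou's lemma and \eqref{modular}, some realization satisfies $\|f_1\|_\Phi+\|f_2\|_\Phi\lesssim1$.

\subsection{The norm of $g$}
The following bounds hold for every realization. Lemma \ref{levels}(a) gives $m_k\lesssim\lambda^{-kp}=R^{-(n+1)k}$, so $\int e^{\nu(r\zeta)}d\sigma(\zeta)\lesssim1$. If $\gamma=1$, then $|g|\lesssim\sum_i2^iu_{a_i}\lesssim1+\nu$. Thus $\|g\|_{\exp\cH}\lesssim1$, which proves part (a).

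Let $\gamma=1/2$. We first check that the boxes of all levels together satisfy the Carleson condition
\begin{equation}\label{carleson}
\sum\{r_Q^n:\ r_Q\le t,\ d(\zeta_Q,w)\le t\}\lesssim t^n,\qquad w\in\bS^n,\ t>0 .
\end{equation}
For each box in the sum, take its largest ancestor of radius at most $t$, and call it a top. By (d), the sum is at most twice the sum over the tops. By \eqref{anc}, the centers of the tops are within distance $25t/4$ of $w$, hence within $25t$ of each other. Suppose that $Q\in\F_a$ and $Q'\in\F_k$ are tops with $k\ge a+2$. The ancestor of $Q'$ in $\F_{a+1}$ has radius larger than $t$, so \eqref{deep} gives $25t>Rt/4$, which is false. The tops therefore belong to at most two levels, and \eqref{carleson} follows from (i).

Consider now a ball $B=B(w,t)$, and put $t'=t/c$, with $c$ as in \eqref{onepeak}. For each radius $r>t'$, \eqref{carleson} gives $\sum_{r_Q=r}\omega_Q(w)^M\lesssim1$. By \eqref{onepeak}, the boxes of radius $r$ contribute at most $C(t/r)^{1/2}$ to the oscillation of $g$ on $B$. These contributions have a bounded sum.

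Among the boxes of radius at most $t'$, those with $d(\zeta_Q,w)\le4t'$ contribute a function of $L^1$ norm at most $Ct^n$. Those with $2^jt'<d(\zeta_Q,w)\le2^{j+1}t'$, $j\ge2$, satisfy $\omega_Q^M\lesssim2^{-j}(r_Q/2^jt')^n$ on $B$. By \eqref{carleson} they contribute at most $C2^{-j}$ there. So $g$ has bounded mean oscillation. Finally $|g(0)|\lesssim\sum m_k\lesssim1$, and part (b) is proved. \qed

\section{Factorization for general growth functions}\label{secgen}

We now prove Theorem \ref{general}. Apply Section \ref{secmol} to $f$ and $\Psi$, and put
$$\alpha_k=\Phi_1^{-1}(\Psi(\lambda^k)),\qquad\mu_k=\Phi_2^{-1}(\Psi(\lambda^k)),\qquad k\ge0 .$$
Both sequences increase to infinity and $\alpha_k\mu_k=\lambda^k$. So their consecutive ratios are at most $\lambda$. By \eqref{nu} and Lemma \ref{levels}(a), $\int\Psi(\lambda^{\nu(r\zeta)})\,d\sigma(\zeta)\lesssim1$. It is therefore enough to find a factorization with
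\begin{equation}\label{goal}
|f_j|\lesssim\alpha_\nu,\qquad|g_j|\lesssim\mu_\nu .
\end{equation}
We use two more parameters, an integer $\ell\ge1$ and a number $\Lambda\ge2$. Until they are fixed, implicit constants do not depend on them.

\subsection{Division on blocks of levels}
Let $a_0=0$, and let $a_{i+1}$ be the least $k$ such that $\alpha_k\ge\Lambda\alpha_{a_i}$ and $\mu_k\ge\Lambda\mu_{a_i}$. By minimality, at least one of the inequalities
$$\mu_{a_{i+1}}\le\lambda\Lambda\mu_{a_i},\qquad\alpha_{a_{i+1}}\le\lambda\Lambda\alpha_{a_i}$$
holds. We say that $i$ is of the first type if the first one holds, and of the second type otherwise. Put $b_0=0$ and $b_i=a_i+\ell$ for $i\ge1$.

Let $v$ be holomorphic with $|v|\le\lambda^\nu$, and decompose it by Proposition \ref{decomp}. We regard $A_0$ as the molecule of a single box of level $0$. Let $H_a$ be as in Lemma \ref{est} for $a\ge1$, and let $H_0$ be a constant unit vector. With sums over the boxes of the levels $k\in[b_i,b_{i+1})$, put
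$$v_i=\sum A_Q,\qquad E_i=\sum A_Q\,\frac{\overline{H_{a_i}(\zeta_Q)}}{|H_{a_i}(\zeta_Q)|^2}.$$
The map $E_i$ is holomorphic with values in $\bC^{n+1}$. Write $x\cdot y=\sum x_jy_j$ and $W_i=\sum_{b_i\le k<b_{i+1}}\lambda^ku_k$. Lemma \ref{est} gives
\begin{equation}\label{division}
|E_i|\lesssim W_i,\qquad|v_i-E_i\cdot H_{a_i}|\lesssim R^{-\ell/2}W_i ,
\end{equation}
the last difference being zero for $i=0$. By \eqref{nu},
\begin{equation}\label{W}
\sum_iW_i\lesssim\lambda^\nu,\qquad W_i\lesssim\lambda^{\min(b_{i+1},\nu)}.
\end{equation}

\subsection{Grouping the blocks}
Split the indices $i$ into six classes, according to their type and their residue modulo $3$. For a class $I$ of the first type, put
$$F_I=\sum_{i\in I}\frac{E_i}{\mu_{a_i}},\qquad G_I=\sum_{i\in I}\mu_{a_i}H_{a_i}.$$
These sums are finite, and \emph{$G_I$ does not depend on $v$}. We claim that
\begin{equation}\label{FG}
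|G_I|\lesssim\mu_\nu,\qquad|F_I|\le C_{\ell,\Lambda}\,\alpha_\nu,\qquad\Big|F_I\cdot G_I-\sum_{i\in I}E_i\cdot H_{a_i}\Big|\lesssim\frac{\lambda^\ell}\Lambda\,\lambda^\nu .
\end{equation}

In $G_I$, the terms with $a_i\le\nu$ are bounded by the geometrically increasing numbers $C\mu_{a_i}$. The others are bounded by $C\mu_{a_i}u_{a_i}\le C\mu_\nu R^{-(a_i-\nu)}$. This gives the first estimate.

In $F_I$, the terms with $b_i>\nu$ have $\mu_{a_i}\ge\lambda^{-\ell}\mu_\nu$, so by \eqref{W} their sum is at most $C\lambda^\ell\alpha_\nu$. For the other terms we use that $i$ is of the first type, so that $\mu_{b_{i+1}}\le\lambda^{\ell+1}\Lambda\mu_{a_i}$. With \eqref{W}, this bounds the term by $C_{\ell,\Lambda}\alpha_{\min(b_{i+1},\nu)}$. At most one such $i$ has $b_{i+1}>\nu$. For the rest, $\alpha_{b_{i+1}}\le\lambda^\ell\alpha_{a_{i+1}}$, and the numbers $\alpha_{a_{i+1}}\le\alpha_\nu$ increase geometrically. This gives the second estimate.

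The left-hand side of the third estimate is at most $C\sum(\mu_{a_j}/\mu_{a_i})u_{a_j}W_i$, summed over $i\ne j$ in $I$. The pairs with $j<i$ contribute at most $C\Lambda^{-1}\sum W_i\lesssim\Lambda^{-1}\lambda^\nu$. If $j>i$, then $j\ge i+3$ and
$$\frac{W_i}{\mu_{a_i}}\lesssim\lambda^\ell\,\frac{\alpha_{a_{i+1}}\mu_{a_{i+1}}}{\mu_{a_i}}\lesssim\lambda^\ell\Lambda\,\alpha_{a_{i+1}}\le\lambda^\ell\Lambda^{i+2-j}\alpha_{a_j}.$$
These pairs contribute at most $C\lambda^\ell\Lambda^{-1}\sum_j\lambda^{a_j}u_{a_j}\lesssim\lambda^\ell\Lambda^{-1}\lambda^\nu$. This proves \eqref{FG}.

For a class of the second type, exchange $\alpha$ and $\mu$ in the definitions and in \eqref{FG}.

\subsection{End of the proof}
By \eqref{division}, \eqref{W} and \eqref{FG},
$$\Big|v-\sum_IF_I\cdot G_I\Big|\le C\big(R^{-\ell/2}+\lambda^\ell\Lambda^{-1}\big)\lambda^\nu .$$
Choose $\ell$, and then $\Lambda$, so that the right-hand side is at most $\frac12\lambda^\nu$. Apply the construction to twice the remainder, and continue. The $G_I$ stay the same, and the successive $F_I$, multiplied by $1,\frac12,\frac14,\dots$, form uniformly convergent series. We obtain an exact identity $v=\sum_I\tilde F_I\cdot G_I$, where $\tilde F_I$ satisfies twice the bound of $F_I$.

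By \eqref{nu}, this applies to a fixed multiple of $f$. Each of the six classes gives $n+1$ products, which satisfy \eqref{goal} once the factors are put in the right order.

If $\Phi_1^{-1}/\Phi_2^{-1}$ is monotone, we may assume by symmetry that it is non-decreasing. Then $\mu_k/\mu_a\le\alpha_k/\alpha_a$ for $k\ge a$. So every index is of the first type, and three classes suffice. \qed

\section{Sharpness of the results}

We prove Theorem \ref{sharp}. Parts (a) and (b) rest on two estimates, for integers $q\ge2$. First, for any growth function $\Psi$ of lower type $p$ and any $L>0$,
\begin{equation}\label{monomial}
\int\Psi(L|z_1|^q)\,d\sigma\lesssim\Psi(L)\int|z_1|^{pq}d\sigma\lesssim\Psi(L)\,q^{1-n}.
\end{equation}
Second, for $\Phi$ concave and $u\in\cH^\Phi$,
\begin{equation}\label{slice}
\int_0^{2\pi}\tilde\Phi\big(|u((1-1/q)e^{i\theta},0,\dots,0)|\big)\,d\theta\le C_u\,q^{n-1},
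\end{equation}
where $C_u$ is controlled by $\|u\|_\Phi$. Indeed, the law of $z_1$ under $\sigma$ has density $c(1-|z_1|^2)^{n-2}$. Subharmonicity in the other variables gives $\int_{|z_1|<1}\tilde\Phi(|u(z_1,0)|)(1-|z_1|^2)^{n-2}dA\le C_u$. Then \eqref{slice} follows because circular means increase with the radius.

\begin{proof}[Proof of (a)]
Fix $1/2<\gamma'<\gamma$ and consider
$$f=\sum_iL_iz_1^{q_i},\qquad L_i=\Phi^{-1}(q_i^{n-1})(\log q_i)^{\gamma'}.$$
We have $\log L_i\approx\log q_i$ for large $q_i$. So $\Psi_\gamma(L_i)q_i^{1-n}\lesssim(\log q_i)^{-p(\gamma-\gamma')}$, where $p$ is a lower type of $\Phi$. The function $\Psi_\gamma$ is subadditive, since $\Psi_\gamma(t)/t$ is non-increasing. If the $q_i$ increase fast enough, \eqref{monomial} gives $f\in\cH^{\Psi_\gamma}$, and moreover $|f|\ge L_i/8$ when $|z_1|=1-1/q_i$.

Suppose that $f=\sum_{j=1}^Nf_jg_j$ with $f_j\in\cH^\Phi$ and $g_j\in\BMOA$. Each $g_j(\cdot,0)$ is a Bloch function in the disc. By the Littlewood-Paley identity, $\int|g_j(re^{i\theta},0)|^2d\theta\le C\log\frac e{1-r}$. By this, \eqref{slice} and Chebyshev's inequality, there is a point $(z_1,0)$ with $|z_1|=1-1/q_i$ at which
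$$|f_j|\le C\Phi^{-1}(q_i^{n-1}),\qquad|g_j|\le C(\log q_i)^{1/2},\qquad j=1,\dots,N,$$
with $C$ independent of $i$. Thus $(\log q_i)^{\gamma'-1/2}$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $f=z_2+Lz_1^q$, where $\Psi_1(L)=q^{n-1}$. By \eqref{monomial}, $\|f\|_{\Psi_1}\lesssim1$. Since $\exp\cH\subset\cH^\Phi$, a factorization with one term would give $f=uv$ with $\|u\|_\Phi,\|v\|_\Phi\lesssim1$, uniformly in $q$.

The zero set of $f$ in $\bB^n$ is a graph over a convex domain, so it is connected. As $df$ never vanishes, $u$ and $v$ have no common zero. Hence one of them, say $v$, has no zero at all. The mean of $\log|u(\cdot,0)|$ on the circle of radius $1-1/q$ is then $\log\big(L(1-1/q)^q/|v(0)|\big)\ge\log(cL)$. Jensen's inequality for $\tilde\Phi(e^x)$ and \eqref{slice} give
$$\Phi(L)\lesssim q^{n-1}=\Psi_1(L)\lesssim\Phi(L)\log^{-p}(e+L),$$
which is false for large $q$.
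\end{proof}

\begin{proof}[Proof of (c)]
We first obtain norm estimates by a category argument, as is usual in non-factorization theorems such as \cite{Go}. Let $X_C$ be the set of sums of $N$ products of functions of $\cH^2$ norm at most $C$. It is closed under locally uniform convergence. By Baire's theorem, some $X_C$ contains a ball of $\cH^1$, with center $f_0$. The surjective isometries
$$U_af=(f\circ\varphi_a)\,\delta(a)^n(1-\langle\cdot,a\rangle)^{-2n}$$
of $\cH^1$ preserve $X_C$, because the square root of the weight gives an isometry of $\cH^2$. Also $U_af_0\to0$ locally uniformly as $|a|\to1$, by density of bounded functions. So $X_C$ contains a ball centered at $0$. Every $f\in\cH^1$ is thus a sum of $N$ products whose factors have norm $\lesssim\|f\|_{\cH^1}^{1/2}$.

We may assume $n\ge3$. Let $m=\lfloor(n-1)/2\rfloor$ and write points of $\bC^n$ as $(z,w)\in\bC^m\times\bC^{n-m}$. Apply Lemma \ref{lower} in dimension $m$, with $M=2n+2$, to a maximal family of boxes of one small radius $r$ with $r$-separated centers. By \eqref{packing} and \eqref{osc}, the resulting map $H=(H^1,\dots,H^{m+1})$ satisfies
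$$|H(z)|\lesssim(1+\delta(z)/r)^{m-M},\qquad|H(z)|\ge\eps/2\quad\text{for }|z|=1-cr .$$
Put $f(z,w)=r^{-1/2}\sum_{l=1}^{m+1}w_lH^l(z)$. On $\bS^n$ we have $\delta(z)=|w|^2$ and $\sigma(|w|^2<t)\lesssim t^{n-m}$. Hence $\|f\|_{\cH^1}\lesssim r^{n-m}$.

Write $f=\sum_{j=1}^Nf_jg_j$ with factors of norm $\lesssim r^{(n-m)/2}$, and let $\Theta(z)=(f_j(z,0),g_j(z,0))_{j\le N}\in\bC^{2N}$. Then $|\Theta(0)|\lesssim r^{(n-m)/2}$. Let $|z|=1-cr$. The bound $|u|\lesssim\|u\|_{\cH^2}\delta^{-n/2}$, with Cauchy's estimate on discs of radius $c'\sqrt r$, shows that the $w$-derivatives of the factors at $(z,0)$ are $O(r^{-(m+1)/2})$. Differentiating the factorization in $w$ gives
$$r^{-1/2}|H(z)|\lesssim r^{-(m+1)/2}|\Theta(z)|,\qquad\text{so that}\quad|\Theta(z)|\gtrsim r^{m/2}.$$
Since $n-m>m$, for small $r$ the map $\Theta$ omits the value $\Theta(0)$ on the sphere $|z|=1-cr$. The analytic set $\{|z|<1-cr:\Theta(z)=\Theta(0)\}$ is then compact, hence finite. It contains $0$ and is defined by $2N$ equations, so its dimension is at least $m-2N$. Therefore $2N\ge m\ge(n-2)/2$.
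\end{proof}

\end{document}
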